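# The linearity condition for inverse regression with a growing number of indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inverse regression is a standard tool for dimension reduction. Its validity rests on the linearity condition, which requires the conditional mean of a $p$-dimensional predictor given $k$ linear indices to be linear. Hall and Li showed that this condition holds approximately for most choices of the indices when $k$ is fixed, and Steinberger and Leeb extended the result to $k=o(\log p)$. We study how large $k$ can be. We regard the value of the indices as a spatial site and the regression residual as a nugget effect, which is removed by weighted cross-products of distinct observations at distance zero. For i.i.d. coordinates with a bounded density, a finite tenth moment and nonzero skewness, the truncated mean squared deviation from linearity has exact order $\min(1,k^2/p)$ for $k\le p/2$. In this range, approximate linearity therefore holds if and only if $k=o(\sqrt p)$. The upper bound extends to dependent coordinates under a Poincaré inequality. For every isotropic log-concave predictor, it gives approximate linearity when $k=o(\sqrt p/\log p)$.

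## 1. Introduction

Sufficient dimension reduction replaces a high-dimensional predictor by a few linear indices that retain its information about a response. See Li (2018) for a survey, and Huang, Tian and Lin (2023) for models with many indices. Let $X\in\mathbb R^p$ have mean zero and identity covariance. The model is
$$
Y\perp\!\!\!\perp X\mid B^TX, \tag{1.1}
$$
where $B$ is a $p\times k$ matrix with orthonormal columns. Sliced inverse regression (Li, 1991) estimates the column space of $B$, called the effective dimension reduction (e.d.r.) space, from the curve $E(X\mid Y)$. This curve lies in the e.d.r. space under the linearity condition
$$
E(X\mid B^TX)=BB^TX. \tag{1.2}
$$
Since $B$ is unknown, (1.2) is usually imposed for every $B$, which forces $X$ to be spherically symmetric (Eaton, 1986).

The usual justification for other predictors is due to Hall and Li (1993). They showed that (1.2) holds approximately for most $B$ when $k$ is fixed and $p\to\infty$. Leeb (2013) proved an analogous result for conditional variances. Steinberger and Leeb (2018) gave non-asymptotic bounds for both moments, which tend to zero when $k=o(\log p)$. To our knowledge, this is the widest range established so far, even for independent coordinates, and the true threshold has not been determined.

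More is known about the marginal law of $B^TX$. Its approximate normality goes back to Sudakov (1978) and Diaconis and Freedman (1984). Meckes (2012) showed that $k$ of order $\log p/\log\log p$ is the limit under weak moment conditions. For log-concave laws, $k$ may be a small power of $p$ (Eldan and Klartag, 2008), and Reeves (2017) gave quantitative bounds for Gaussian projection matrices. These results do not control (1.2), which concerns the regressions of all the remaining $p-k$ coordinates at once.

Our approach resembles a device that Chatla and Liu (2024) use for inverse regression with spatial functional data. Their predictor is the sum of a spatial signal and a site-specific nugget effect. They recover the variance of the signal from weighted cross-products of *distinct* observations, evaluated at distance zero, to which the nugget does not contribute. Their analysis takes the linearity condition as given. We study that condition itself, in their language of sites and nuggets. The contribution has two parts.

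(i) Methodologically, we treat the value of the indices as the site and $X-E(X\mid B^TX)$ as the nugget. Pairing observations and normalizing by a Gaussian density also underlie the "rotational twin" of Hall and Li (1993) and its later extensions, and Reeves (2017) uses a related second-moment calculation for marginals. We add two steps. We integrate the weighted cross-product over all sites in closed form, and we cancel its leading part to all orders by a Stein identity.

(ii) Theoretically, Theorem 4.1 bounds the deviation from linearity by a multiple of $k^2/p$ under general conditions. Theorems 4.2 and 4.5 verify these conditions for independent coordinates and under a Poincaré inequality. Theorem 4.3 gives a matching lower bound. The admissible number of indices thus increases from $o(\log p)$ to $o(\sqrt p)$, and the new range cannot be enlarged.

Section 2 formulates the problem, and Section 3 describes the cross-product method. Section 4 lists the conditions and states the results, and Section 5 concludes. All proofs are in the supplement that follows the references.

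**Notation:** We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_{op}$ and $\|\cdot\|_{HS}$ for the operator and Hilbert–Schmidt norms, and $x\wedge y=\min(x,y)$. The $N(0,vI_k)$ density is $\gamma_v$, and $\gamma=\gamma_1$. The letters $c$ and $C$ denote positive constants that may change between occurrences. They are absolute unless a dependence is stated. We write $x\asymp y$ when $cy\le x\le Cy$.

## 2. Linearity condition for high-dimensional predictors

Let $1\le k<p$, $P=BB^T$ and $Q=I_p-P$. The deviation from (1.2) is the random vector
$$
\Delta_B=E(X\mid B^TX)-PX=E(QX\mid B^TX).
$$
Its norm is the largest deviation from linearity among the regressions of $\theta^TX$ on $B^TX$ with $\|\theta\|=1$, where $\theta$ may depend on the value of $B^TX$. Define
$$
\ell(B)=E\big(1\wedge\|\Delta_B\|^2\big),\qquad \mathcal L_{p,k}=E_B\,\ell(B),
$$
where $E_B$ averages over the uniform distribution on $p\times k$ matrices with orthonormal columns.

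The statement $\mathcal L_{p,k}\to0$ is equivalent to $\|\Delta_B\|\to0$ in probability for uniformly distributed $B$ independent of $X$. Moreover, by Markov's inequality, for each $\alpha\in(0,1)$ there is a set of matrices of measure at least $1-\alpha$ on which
$$
\mathbb P(\|\Delta_B\|>\varepsilon)\le \frac{\mathcal L_{p,k}}{\alpha\varepsilon^2}\qquad\text{for all }0<\varepsilon\le1.
$$
This is the type of statement considered by Steinberger and Leeb (2018).

The deviation also determines the bias of inverse regression. Under (1.1), conditioning on $(Y,B^TX)$ gives
$$
Q\,E(X\mid Y)=E(\Delta_B\mid Y). \tag{2.1}
$$
The left side is the component of the inverse regression curve outside the e.d.r. space.

## 3. Projection plan and methodology

### 3.1 Growing-index framework

Earlier work keeps $k$ fixed or lets it grow more slowly than $\log p$. We place no prior restriction on $k$, and we allow the law of $X$ to depend on $p$.

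Since $\Delta_B$ depends on $B$ only through $P$, we may generate the projection in any convenient way. Let $G$ be a $k\times p$ matrix with independent $N(0,1/p)$ entries, independent of $X$. Its row space is uniformly distributed, and we take $P$ to be the projection onto it. For fixed $G$, conditioning on $GX$ is the same as conditioning on $PX$. We call $GX$ the *site* of $X$.

### 3.2 Methodology

This subsection outlines the argument. The precise statements are in the supplement.

**Removal of the nugget:** Write $QX=\Delta_B+U$ with $U=X-E(X\mid GX)$. The nugget $U$ typically has squared norm of order $p$, whereas the signal $\|\Delta_B\|^2$ is of order $k^2/p$. Now take two conditionally independent observations $X_1,X_2$ at the same site $t$. Their nuggets are centred and independent, so the expected cross-product $\langle QX_1,QX_2\rangle$ equals $\|\Delta_B\|^2$ at that site. Because $QG^T=0$, we obtain an upper bound if we replace $QX_j$ by $X_j-G^Tt$.

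**Choice of the weight:** If $q_G$ is the density of the sites, independent observations meet at $t$ with intensity $q_G(t)^2$. The loss, however, weights sites by $q_G(t)$. We therefore give each pair the weight $1/\gamma(t)$. For a pair $X_1,X_2$, put
$$
a_j=\frac{\|X_j\|^2}{p}-1,\qquad \rho=\frac{\langle X_1,X_2\rangle}{p},\qquad Z=\sqrt p\,\rho. \tag{3.1}
$$
When $a_1,a_2,\rho$ are small, averaging over $G$ and integrating over $t$ turns the weighted cross-product into
$$
\mathcal K=D^{-k/2}\Big\{p\rho-\Big(1+\frac2p\Big)kv+\frac{k(k+2)}{p}(v+v^2)\Big\}, \tag{3.2}
$$
where
$$
D=(1-\rho)^2-a_1a_2,\qquad v=\frac{(1+a_1)(1+a_2)-\rho^2}{D}.
$$

**Cancellation of the leading term:** The main part of (3.2) is $(p\rho-k)(1-\rho)^{-k}$, which is typically of size $\sqrt p$. A Taylor expansion to a fixed order leaves a remainder of size $\sqrt p\,(k/\sqrt p)^j$, and so cannot cover the whole range $k=o(\sqrt p)$. Instead, we use the fact that the main part is close to $\sqrt p\,\{Zh(Z)-h'(Z)\}$ with $h(z)=(1-z/\sqrt p)^{-k}$. This is Stein's (1972) expression for the normal law, and its mean is small when $Z$ is nearly normal.

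## 4. Asymptotic results

Let $X$ have a Lebesgue density and a finite mean. To allow heavy tails, we impose conditions only on a truncated version of $X$. Fix a Borel set $A\subset\mathbb R^p$ with $\mathbb P(X\in A)>0$, and put
$$
\eta=E\big\{(1+\|X\|)\mathbf 1_{\{X\notin A\}}\big\}.
$$
From now on, $X_1,X_2$ are independent with the law of $X$ given $X\in A$. Their density is $f_A$, and $a_j,\rho,Z$ are as in (3.1). The conditions involve a number $\sigma\ge1$, which may depend on $p$.

**Condition (I) (standardization):**
$$
\|EX_1\|\le1,\qquad \|EX_1X_1^T\|_{op}\le2,\qquad |Ea_1|\le 1/p,\qquad Ea_1^2\le\sigma^2/p.
$$

**Condition (II) (density):** $f_A\le e^{\sigma p}$.

**Condition (III) (tails):** For $0\le z\le\sqrt p$,
$$
\mathbb P(\sqrt p\,|a_1|>z)\le2e^{-z/\sigma},\qquad \mathbb P(|Z|>z)\le 2e^{-z/\sigma}.
$$

**Condition (IV) (cross-product):** Let $p^{-1/2}\le\lambda\le1/(8\sigma)$. Let $h$ be a $C^2$ function supported in $[-\sqrt p,\sqrt p]$ with $|h^{(j)}(z)|\le\lambda^je^{\lambda|z|}$ for $j=0,1,2$. Then
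$$
|E\{Zh(Z)-h'(Z)\}|\le\sigma^3\lambda^2/\sqrt p.
$$

Condition (I) says that the truncated vector is nearly standardized. A condition such as (II) is needed because $B^TX$ determines a discrete $X$ for almost every $B$. Condition (III) is a quantitative form of the thin-shell and near-orthogonality assumptions of Diaconis and Freedman (1984). Condition (IV) is a central limit theorem for the cross-product at the Berry–Esseen rate. For log-concave laws, the normality of $Z$ was studied by Jiang, Lee and Vempala (2020).

### 4.1 Results for general predictors

**Theorem 4.1.** *Under Conditions (I)–(IV), for every $1\le k<p$,*
$$
\mathcal L_{p,k}\le C\Big(\frac{\sigma^4k^2}{p}+\eta\Big).
$$
*There is also an absolute constant $\delta>0$ such that, if $\sigma^2k\le\delta\sqrt p$, then*
$$
E_BE\|\Delta_B\|\le C\Big(\frac{\sigma^2k}{\sqrt p}+\eta\Big).
$$

The proof is in Section S.1.1.

**Remark 1.** Steinberger and Leeb (2018) assume moment bounds for Gram matrices of copies of $X$, together with bounds on marginal densities. We do not claim that Conditions (I)–(IV) cover every law in their class. The next subsection treats their leading example, that of independent coordinates.

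### 4.2 Results for independent coordinates

**Theorem 4.2.** *Suppose that the coordinates of $X$ are independent, with mean zero and variance one, and that their densities and tenth moments are bounded by $M$. Then*
$$
\mathcal L_{p,k}\le Ck^2/p\qquad(1\le k<p),
$$
*and $E_BE\|\Delta_B\|\le Ck/\sqrt p$ for $k\le c\sqrt p$. The constants depend only on $M$.*

The converse holds for each individual projection. Define
$$
\nu(B)=\sum_{i,j=1}^pQ_{ij}P_{ij}^2.
$$

**Theorem 4.3.** *Suppose that the coordinates of $X$ are i.i.d., with mean zero, variance one, a finite sixth moment and third moment $\kappa\ne0$. Then $\nu(B)\ge0$, and for every $B$,*
$$
\ell(B)\ge\max\big\{c\,(1\wedge\nu(B)),\ 1-C\nu(B)^{-1/2}\big\}.
$$
*For $p$ larger than an absolute constant and $1\le k\le p/2$,*
$$
\mathcal L_{p,k}\ge\max\big\{c\,(1\wedge k^2/p),\ 1-C\sqrt p/k\big\}.
$$
*The constants $c,C$ depend only on $\kappa$ and the sixth moment.*

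Both theorems are proved in Section S.1.2. Together they divide the possible growth rates of $k$ into three regimes.

**Corollary 4.4.** *Suppose that the coordinates are i.i.d. from a fixed standardized law with a bounded density, a finite tenth moment and nonzero skewness. Let $p\to\infty$ and $1\le k\le p/2$. Then*
$$
\mathcal L_{p,k}\asymp1\wedge k^2/p,
$$
*with constants depending on that law. In particular:*

(a) *If $k/\sqrt p\to0$, then $\|\Delta_B\|\to0$ in probability.*

(b) *If $k\asymp\sqrt p$, then $\mathcal L_{p,k}$ is bounded away from zero.*

(c) *If $k/\sqrt p\to\infty$, then $\mathcal L_{p,k}\to1$.*

### 4.3 Results for dependent coordinates

We say that $X$ satisfies a Poincaré inequality with constant $\vartheta$ if $\operatorname{var}g(X)\le\vartheta E\|\nabla g(X)\|^2$ for all locally Lipschitz $g$. We call $X$ isotropic if it has mean zero and identity covariance.

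**Theorem 4.5.** *Suppose that $X$ is isotropic, satisfies a Poincaré inequality with constant $\vartheta$, and has a density bounded by $e^{bp}$ with $b\ge0$. Then Conditions (I)–(IV) hold with $A=\mathbb R^p$ and $\sigma=C\max(\sqrt\vartheta,b)$. Consequently,*
$$
\mathcal L_{p,k}\le C(\vartheta^2+b^4)\,k^2/p.
$$

The proof is in Section S.1.3. Every isotropic log-concave law on $\mathbb R^p$, $p\ge2$, satisfies a Poincaré inequality with $\vartheta\le C\log p$ (Klartag, 2023). Its density is at most $e^{Cp}$ by the slicing theorem (Klartag and Lehec, 2025) in the functional form of Ball (1988). This gives the following corollary.

**Corollary 4.6.** *If $X$ is isotropic and log-concave, then*
$$
\mathcal L_{p,k}\le C(k\log p)^2/p,
$$
*and $E_BE\|\Delta_B\|\le Ck\log p/\sqrt p$ whenever $k\log p\le c\sqrt p$.*

**Remark 2.** Centred exponential coordinates are log-concave, have a dimension-free Poincaré constant, and satisfy the assumptions of Theorem 4.3. Hence Theorem 4.5 has the best possible dependence on $k$ and $p$. The range $k=o(\sqrt p/\log p)$ in Corollary 4.6 is optimal up to the logarithm, which comes only from the bound on $\vartheta$.

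**Remark 3.** If $X$ is uniform on an isotropic convex body, $E(X\mid B^TX)$ is the barycentre of the section through $X$ orthogonal to the columns of $B$. Corollary 4.6 says that most such barycentres lie within $o(1)$ of the column space when $k=o(\sqrt p/\log p)$. A typical point of the body is at distance about $\sqrt p$ from that space.

### 4.4 Results for e.d.r. directions

Combining (2.1) with Jensen's and Markov's inequalities bounds the bias of inverse regression for all link functions simultaneously.

**Corollary 4.7.** *Assume the conditions of Theorem 4.2, with $k\le c\sqrt p$, and let $\alpha\in(0,1)$. For every $B$ in a set of measure at least $1-\alpha$, and every response $Y$ satisfying (1.1),*
$$
E\|Q\,E(X\mid Y)\|\le\frac{Ck}{\alpha\sqrt p}.
$$
*For isotropic log-concave $X$, the same statement holds with $k\log p$ in place of $k$.*

## 5. Conclusion

We have located the threshold for the Hall–Li phenomenon at $k\asymp\sqrt p$. For i.i.d. skewed coordinates we found the exact order of the deviation from linearity, and we extended the upper bound to log-concave and other dependent predictors. The proofs use cross-products at distance zero to remove a nugget effect that is much larger than the signal.

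Two questions are not addressed. Our lower bound relies on skewness, so a wider range of $k$ may be possible for symmetric predictors. We have also not studied conditional variances, whose threshold may be different.

---

# Supplement

## S.1 Proofs

Section S.1.1 proves the general bound. Sections S.1.2 and S.1.3 treat independent and dependent coordinates. We begin with two lemmas.

For $G$ of rank $k$, let $\mu_{G,t}$ be Lebesgue measure on $\{x:Gx=t\}$ divided by $\det(GG^T)^{1/2}$, so that $dx=\mu_{G,t}(dx)\,dt$. For linearly independent $x_1,x_2$, let $\varphi_{x_1,x_2}$ be the Gaussian density of $(Gx_1,Gx_2)$.

**Lemma S.1.** *Let $k\le p-2$. For every Borel function $H\ge0$,*
$$
E\iiint H(G,x_1,x_2)\,\mu_{G,t}(dx_1)\,\mu_{G,t}(dx_2)\,dt
=\iiint\varphi_{x_1,x_2}(t,t)\,E\{H(G,x_1,x_2)\mid Gx_1=Gx_2=t\}\,dt\,dx_1dx_2,
$$
*where the conditional law is the usual Gaussian one.*

*Proof.* Let $O$ be the open set of triples for which $G$ has rank $k$ and $x_1,x_2$ are linearly independent. Since $p-k\ge2$, neither side gives mass to the complement of $O$.

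Let $H$ be continuous with compact support in $O$, and consider
$$
E\iint H(G,x_1,x_2)\,\gamma_\varepsilon(Gx_1-Gx_2)\,dx_1dx_2
$$
as $\varepsilon\to0$. Integrating first in $x_2$ gives the left side as the limit. Integrating first in $G$ gives the right side. In each order, the function being mollified is continuous and is bounded uniformly over the support of $H$, so dominated convergence applies. The two sides thus define the same Radon measure on $O$. ∎

Let $J(x)=\mathbf 1\{|\|x\|^2/p-1|\le1/8\}$ and $J_j=J(X_j)$, and let
$$
\Sigma=\begin{pmatrix}1+a_1&\rho\\ \rho&1+a_2\end{pmatrix}.
$$

**Lemma S.2.** *Under Condition (II), if $4k\le p-1$, then $E\{J_1J_2(\det\Sigma)^{-k}\}\le e^{C\sigma k}$.*

*Proof.* Let $\zeta=p^{-1/2}\operatorname{dist}(X_2,\mathbb RX_1)$, so that $\det\Sigma=(1+a_1)\zeta^2$. Given $X_1$, the event $\{J_2=1,\ \zeta\le\varepsilon\}$ places $X_2$ in a cylinder of length $2\sqrt{2p}$ and radius $\varepsilon\sqrt p$.

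A ball of radius $r$ in $\mathbb R^m$ has volume at most $(2\pi er^2/m)^{m/2}$. The event therefore has conditional probability at most
$$
e^{\sigma p}\,2\sqrt{2p}\,(6\varepsilon)^{p-1}\le(24e^{2\sigma}\varepsilon)^{p-1}.
$$
Integrating this tail gives $E(J_2\zeta^{-2k}\mid X_1)\le2(24e^{2\sigma})^{2k}$. Finally, $1+a_1\ge7/8$ when $J_1=1$. ∎

### S.1.1 Results for general predictors

The first assertion of Theorem 4.1 is trivial when $\sigma^2k>\delta\sqrt p$. Throughout this subsection we therefore assume
$$
\sigma^2k\le\delta\sqrt p, \tag{S.1}
$$
where $\delta$ is a sufficiently small absolute constant. In particular $p\ge\delta^{-2}$. Define
$$
R=8k+32\log p,\qquad \mathcal T=\{t:\|t\|^2\le R\},\qquad \mathcal E=\{J_1=J_2=1,\ |\rho|\le1/8\}.
$$
For small $\delta$ we have $R\le p$ and $4k\le p-1$. We will use three estimates.

First, Chernoff's bound gives
$$
\mathbb P(\chi^2_k>R/2)\le2^{k/2}e^{-R/8}\le p^{-4}. \tag{S.2}
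$$

Second, Condition (III) gives $\mathbb P(\mathcal E^c)\le6e^{-\sqrt p/(8\sigma)}$. By (S.1) and $\log p\le4p^{1/4}$, we have $\sigma k+\log p\le(\delta+4\sqrt\delta)\sqrt p/\sigma$. Hence, for any fixed $C_0$ and sufficiently small $\delta$,
$$
e^{C_0(\sigma k+\log p)}\,\mathbb P(\mathcal E^c)^{1/2}\le3/p. \tag{S.3}
$$
We call a term *negligible* if it is bounded by the left side of (S.3). Only finitely many absolute constants $C_0$ will occur.

Third, let $s=|a_1|+|a_2|+|\rho|$. Condition (III) gives $\mathbb P(\mathcal E,\ \sqrt p\,s>z)\le6e^{-z/(3\sigma)}$ for all $z\ge0$. Since $\sigma k/\sqrt p\le\delta$, for any fixed $C_1$ and sufficiently small $\delta$,
$$
E\big(s^je^{C_1ks};\mathcal E\big)\le C(\sigma/\sqrt p)^j,\qquad 0\le j\le4. \tag{S.4}
$$
On $\mathcal E$, we write $O^*(y)$ for a term bounded in absolute value by $Cye^{Cks}$.

Define a scalar density and a vector density on $\mathbb R^k$ by
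$$
u_G(t)=\int J(x)f_A(x)\,\mu_{G,t}(dx),\qquad r_G(t)=\int(x-G^Tt)J(x)f_A(x)\,\mu_{G,t}(dx).
$$

**Proposition S.3.** *Under Conditions (I)–(IV) and (S.1),*
$$
E\int_{\mathcal T}\frac{\|r_G\|^2}{\gamma}\le C\,\frac{\sigma^4k^2}p,\qquad E\int_{\mathcal T}\frac{(u_G-\gamma)^2}{\gamma}\le C\,\frac{\sigma^2k^2}p.
$$

*Proof.* We proceed in five steps.

**Step 1: the cross-product at distance zero.** Fix $X_1,X_2$ and put $w=(1,1)\Sigma^{-1}(1,1)^T$. The rows of $(GX_1,GX_2)$ are independent $N(0,\Sigma)$ vectors, so
$$
\Lambda(t):=\frac{\varphi_{X_1,X_2}(t,t)}{\gamma(t)}=(2\pi)^{-k/2}(\det\Sigma)^{-k/2}e^{-(w-1)\|t\|^2/2}.
$$

Condition on $GX_1=GX_2=t$. The $i$th row of $G$ is then $t_im+g_i$. Here $m$ is the vector in $\operatorname{span}(X_1,X_2)$ with $\langle m,X_1\rangle=\langle m,X_2\rangle=1$, so that $\|m\|^2=w/p$. The $g_i$ are independent centred Gaussian vectors in the orthogonal complement, with variance $1/p$ in each direction. Hence $\|G^Tt\|^2$ has conditional mean $w\|t\|^4/p+(1-2/p)\|t\|^2$.

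Since $\langle X_j,G^Tt\rangle=\|t\|^2$, the conditional mean of $\langle X_1-G^Tt,\ X_2-G^Tt\rangle$ is
$$
\Pi(t)=p\rho-(1+2/p)\|t\|^2+w\|t\|^4/p.
$$
Lemma S.1 now gives
$$
E\int_{\mathcal T}\frac{\|r_G\|^2}\gamma=E\Big(J_1J_2\int_{\mathcal T}\Pi\Lambda\Big),\qquad
E\int_{\mathcal T}\frac{u_G^2}\gamma=E\Big(J_1J_2\int_{\mathcal T}\Lambda\Big). \tag{S.5}
$$

To justify the signed integrand, suppose $J_1J_2=1$ and $t\in\mathcal T$. The absolute value of the cross-product then has conditional mean at most $Cp(1+w\|t\|^2)$. Using $(1+y)e^{-y/2}\le2$ for $y\ge0$, we get
$$
\int_{\mathcal T}(1+w\|t\|^2)\Lambda(t)\,dt\le2e^R(\det\Sigma)^{-k/2}.
$$
This is integrable on $\{J_1J_2=1\}$ by Lemma S.2. The same bound and the Cauchy–Schwarz inequality show that the contribution of $\mathcal E^c$ to either expression in (S.5) is negligible.

**Step 2: integration over the sites.** Direct calculation gives
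$$
(w-1)\det\Sigma=(1-\rho)^2-a_1a_2=D.
$$
On $\mathcal E$, both $D$ and $\det\Sigma$ lie in $[3/4,\,4/3]$. Thus $v=\det\Sigma/D=1/(w-1)$ lies in $[1/2,\,2]$, and
$$
\Lambda=F\gamma_v,\qquad F=D^{-k/2}=O^*(1).
$$
Under $\gamma_v$, the means of $\|t\|^2$ and $\|t\|^4$ are $kv$ and $k(k+2)v^2$. Also $wv^2=v+v^2$. Therefore $\int_{\mathbb R^k}\Pi\Lambda=\mathcal K$, with $\mathcal K$ as in (3.2).

On $\mathcal E$ we have $\int\Pi^2\gamma_v\le Cp^2$. The Cauchy–Schwarz inequality and (S.2) then give $\int_{\mathcal T^c}|\Pi|\Lambda\le CF/p$. By (S.4),
$$
E\int_{\mathcal T}\|r_G\|^2/\gamma=E(\mathcal K;\mathcal E)+O(1/p). \tag{S.6}
$$

**Step 3: the terms involving the norms.** Put $F_0=(1-\rho)^{-k}$ and $y=a_1a_2/(1-\rho)^2$, so that $F=F_0(1-y)^{-k/2}$. On $\mathcal E$, Taylor's theorem gives
$$
F_0=1+k\rho+O^*(k^2s^2),\qquad (1-y)^{-k/2}=1+\tfrac k2y+O^*(k^2s^4),\qquad F_0y=a_1a_2+O^*(ks^3).
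$$
It follows that
$$
F=F_0+\tfrac k2a_1a_2+O^*(k^2s^3)=F_0+O^*(ks^2)=1+k\rho+O^*(k^2s^2). \tag{S.7}
$$
Since $v=1+a_1+a_2+2\rho+O(s^2)$ and $F=1+O^*(ks)$, we also have
$$
vF=F_0+a_1+a_2+2\rho+O^*(ks^2).
$$
Substituting in (3.2),
$$
\mathcal K=(p\rho-k)F_0+\tfrac k2\,p\rho\,a_1a_2-k(a_1+a_2+2\rho)+O^*\big(k^2/p+k^2s^2+pk^2s^4\big). \tag{S.8}
$$
By (S.4), the remainder has mean $O(\sigma^4k^2/p)$ on $\mathcal E$.

Condition (I) gives $0\le E\rho=\|EX_1\|^2/p\le1/p$ and $E\rho^2\le4/p$. Together with the bounds on $a_1$, the Cauchy–Schwarz inequality and (S.3), this yields
$$
|E(a_j;\mathcal E)|+|E(\rho;\mathcal E)|\le C/p. \tag{S.9}
$$
Up to a negligible term, $E(p\rho\,a_1a_2;\mathcal E)$ equals
$$
E\big(J_1J_2\,a_1a_2\langle X_1,X_2\rangle\big)=\|E(J_1a_1X_1)\|^2\le2Ea_1^2\le2\sigma^2/p.
$$
Hence the second and third terms of (S.8) contribute $O(\sigma^2k/p)$.

**Step 4: the leading term.** Fix a $C^2$ function $\psi$ with values in $[0,1]$, equal to one on $[-1/8,1/8]$ and supported in $[-1/4,1/4]$. Let $g(x)=\psi(x)(1-x)^{-k}$. Up to a negligible term, $E\{(p\rho-k)F_0;\mathcal E\}$ equals
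$$
E\{(p\rho-k)g(\rho)\}=E\{p\rho\,g(\rho)-g'(\rho)\}+E\{g'(\rho)-kg(\rho)\}.
$$

For the second mean, note that
$$
g'(x)-kg(x)=kx\psi(x)(1-x)^{-k-1}+\psi'(x)(1-x)^{-k}.
$$
At $x=\rho$, this equals $k\rho+O^*(k^2s^2)$ on $\mathcal E$, and it is bounded by $Ce^{Ck}$ everywhere. By (S.3), (S.4) and (S.9), its mean is $O(\sigma^2k^2/p)$.

For the first mean, there is an absolute constant $C_2$ with $|g^{(j)}(x)|\le C_2k^je^{2k|x|}$ for $j=0,1,2$. Thus $h(z)=g(z/\sqrt p)/C_2$ is admissible in Condition (IV) with $\lambda=2k/\sqrt p$, which lies in the required range by (S.1). We obtain
$$
|E\{p\rho\,g(\rho)-g'(\rho)\}|=C_2\sqrt p\,|E\{Zh(Z)-h'(Z)\}|\le4C_2\sigma^3k^2/p.
$$
With (S.6) and Step 3, this proves the first inequality.

**Step 5: the density of the sites.** By (S.5), (S.7), (S.4) and (S.9),
$$
E\int_{\mathcal T}u_G^2/\gamma\le E(F;\mathcal E)+C/p\le1+C\sigma^2k^2/p.
$$
Given $X_1$, the variable $\|GX_1\|^2$ has the law of $(1+a_1)\chi_k^2$. Hence (S.2) and (S.3) give
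$$
E\int_{\mathcal T}u_G=\mathbb P(J_1=1,\ GX_1\in\mathcal T)\ge1-C/p.
$$
Expanding the square and using $\int_{\mathcal T}\gamma\le1$ proves the second inequality. ∎

*Proof of Theorem 4.1.* Let $\pi_A=\mathbb P(X\in A)$, and let $q_G$ be the density of $GX$ for fixed $G$. Then $q_G\ge\pi_Au_G$. Write $\Delta_G(t)=E(QX\mid GX=t)$, and define the event
$$
\mathcal B=\{X\notin A\}\cup\{J(X)=0\}\cup\{GX\notin\mathcal T\}.
$$
The Cauchy–Schwarz inequality, $E\|X_1\|^2\le2p$, (S.2) and (S.3) give
$$
E\{(1+\|X\|)\mathbf 1_{\mathcal B}\}\le\eta+C/p. \tag{S.10}
$$
Because $QG^T=0$, splitting $QX$ according to $\mathcal B$ gives
$$
q_G\Delta_G=\pi_A\mathbf 1_{\mathcal T}\,Qr_G+e_G,\qquad E\int\|e_G\|\le E(\|X\|\mathbf 1_{\mathcal B}).
$$
It follows that
$$
E_BE\|\Delta_B\|\le\Big(E\int_{\mathcal T}\|r_G\|^2/\gamma\Big)^{1/2}+\eta+C/p,
$$
and Proposition S.3 gives the second assertion.

For the first assertion, let $\mathcal S=\{t\in\mathcal T:u_G(t)\ge\gamma(t)/2\}$. On $\mathcal S$ we have $\pi_A^2/q_G\le2/\gamma$. Since $1\wedge(x+y)^2\le2x^2+2y$ for $x,y\ge0$,
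$$
\int_{\mathcal S}(1\wedge\|\Delta_G\|^2)\,q_G\le4\int_{\mathcal T}\frac{\|r_G\|^2}\gamma+2\int\|e_G\|.
$$
On $\mathcal T\setminus\mathcal S$ we have $u_G\le2(u_G-\gamma)^2/\gamma$, so
$$
\int_{\mathcal S^c}q_G\le\mathbb P(\mathcal B\mid G)+2\int_{\mathcal T}\frac{(u_G-\gamma)^2}\gamma.
$$
Add the last two inequalities, average over $G$, and apply Proposition S.3 and (S.10). ∎

### S.1.2 Results for independent coordinates

*Proof of Theorem 4.2.* Constants in this proof may depend on $M$. By adjusting them, we may assume that $p$ is large. Write $X^{(i)}$ for the coordinates of $X$, and take $A=[-p^{1/4},p^{1/4}]^p$.

**Step 1: truncation.** A union bound, independence and the tenth moment give
$$
\eta\le p\big\{(1+\sqrt p)Mp^{-5/2}+Mp^{-9/4}\big\}\le3M/p.
$$
The coordinates of $X_1$ are independent, with densities and tenth moments at most $2M$. They satisfy
$$
EX_1^{(i)}=O(p^{-9/4}),\qquad E(X_1^{(i)})^2=1+O(p^{-2}).
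$$
Conditions (I) and (II) follow, with $\sigma$ depending only on $M$.

**Step 2: tails.** Let $\xi_i=X_1^{(i)}X_2^{(i)}/\sqrt p$, so that $Z=\sum_i\xi_i$. The $\xi_i$ are independent and satisfy
$$
|\xi_i|\le1,\qquad E\xi_i=O(p^{-5}),\qquad E\xi_i^2=p^{-1}+O(p^{-3}),\qquad E|\xi_i|^3=O(p^{-3/2}).
$$
Since $e^x\le1+x+x^2$ for $|x|\le1$, we get $Ee^{|Z|}\le C$ and $Ee^{|Z-\xi_i|}\le C$. The same argument applies to
$$
\sqrt p\,a_1=\sum_i\{(X_1^{(i)})^2-1\}/\sqrt p.
$$
Markov's inequality gives Condition (III) after $\sigma$ is enlarged.

**Step 3: the cross-product.** Let $h$ and $\lambda\le1$ be as in Condition (IV), and put $Z_i=Z-\xi_i$. Between $Z_i$ and $Z$ we have $|h''|\le\lambda^2e^{|Z_i|+1}$. Taylor's theorem and the independence of $\xi_i$ and $Z_i$ give
$$
E\{\xi_ih(Z)\}=E\xi_i\,Eh(Z_i)+E\xi_i^2\,Eh'(Z_i)+O(\lambda^2p^{-3/2})
$$
and
$$
Eh'(Z_i)=Eh'(Z)+O(\lambda^2p^{-1/2}).
$$
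Summing over $i$ and using $\lambda\ge p^{-1/2}$,
$$
E\{Zh(Z)-h'(Z)\}=O(p^{-4}+\lambda p^{-2}+\lambda^2p^{-1/2})=O(\lambda^2p^{-1/2}).
$$
Thus Condition (IV) holds for a large enough $\sigma=\sigma(M)$, and Theorem 4.1 completes the proof. ∎

*Proof of Theorem 4.3.* In this proof, write $\xi_1,\dots,\xi_p$ for the coordinates of $X$.

**Step 1: a quadratic test function.** Fix $B$, write $\nu=\nu(B)$ and $\ell=\ell(B)$, and set
$$
T_{jlm}=\sum_iQ_{ij}P_{il}P_{im}.
$$
This array is symmetric in $l,m$. From $P^2=P$, $Q^2=Q$ and $PQ=0$,
$$
\sum_{j,l,m}T_{jlm}^2=\nu,\qquad \sum_jT_{jjj}=\nu,\qquad \sum_jT_{jjm}=0. \tag{S.11}
$$
In particular $\nu\ge0$. Define $y\in\mathbb R^p$ by
$$
y_j=\sum_{l,m}T_{jlm}\big(\xi_l\xi_m-\mathbf 1_{\{l=m\}}\big)=\sum_iQ_{ij}\{(PX)_i^2-P_{ii}\}.
$$
The vector $y$ is a function of $PX$ and lies in the range of $Q$. Hence $V=\langle X,y\rangle$ satisfies $E(V\mid PX)=\langle\Delta_B,y\rangle$.

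Using the last identity in (S.11) to collect the linear terms, we find
$$
V=\sum_{j,l,m\text{ distinct}}T_{jlm}\,\xi_j\xi_l\xi_m+\sum_{j\ne l}(T_{jll}+2T_{llj})\,\xi_j(\xi_l^2-1)+\sum_jT_{jjj}(\xi_j^3-3\xi_j).
$$
Thus $EV=\kappa\nu$. After centring, summands with different index sets are orthogonal, and at most six summands share an index set. By (S.11), $\operatorname{var}V\le C\nu$. The same reasoning for the quadratic forms $y_j$ gives $E\|y\|^2\le C\nu$.

**Step 2: a fixed projection.** The event $H=\{\|\Delta_B\|>1\}$ is determined by $PX$, and $\mathbb P(H)\le\ell$. Therefore
$$
\kappa\nu=E\big(\langle\Delta_B,y\rangle\mathbf 1_{H^c}\big)+\kappa\nu\,\mathbb P(H)+\operatorname{cov}(V,\mathbf 1_H).
$$
By the Cauchy–Schwarz inequality, the first and third terms are each at most $(C\nu\ell)^{1/2}$ in absolute value. It follows that
$$
|\kappa|(1-\ell)\sqrt\nu\le C\sqrt\ell.
$$
Since $\ell\le1$, this gives $\ell\ge1-C\nu^{-1/2}$. It also gives $\ell\ge c\nu$ whenever $\ell\le1/2$. These are the two bounds for fixed $B$.

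**Step 3: a random projection.** Write
$$
\nu=\sum_iP_{ii}^2(1-P_{ii})-\Omega,\qquad \Omega=\sum_{i\ne j}P_{ij}^3.
$$
The entry $P_{11}$ has the law of $U_1/(U_1+U_2)$ for independent $U_1\sim\chi^2_k$ and $U_2\sim\chi^2_{p-k}$. For $k\le p/2$,
$$
\mathbb P(P_{11}>3/4)\le Ee^{(U_1-3U_2)/6}\le(3/4)^{p/4}.
$$
When every $P_{ii}\le3/4$, the first sum in $\nu$ is at least $k^2/(4p)$, because $\sum_iP_{ii}=k$.

The law of $P$ is invariant under sign changes of coordinates. Hence the terms of $\Omega$ belonging to different unordered pairs are orthogonal. Given $P_{11}$, the vector $(P_{1j})_{j\ge2}$ is uniform on a sphere with squared radius $P_{11}(1-P_{11})$. This gives
$$
EP_{12}^6\le15\,EP_{11}^3/(p-1)^3\le Ck^3/p^6,\qquad E\Omega^2\le Ck^3/p^4.
$$
By Chebyshev's inequality and a union bound, $\nu\ge k^2/(8p)$ with probability at least $1-C/p$. Averaging the bounds of Step 2 over $B$ completes the proof. ∎

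### S.1.3 Results for dependent coordinates

*Proof of Theorem 4.5.* Take $A=\mathbb R^p$, so that $\eta=0$. Isotropy implies $\vartheta\ge1$, and Condition (II) holds once $\sigma\ge b$. For any $p\times p$ matrix $S$, the Poincaré inequality gives
$$
\operatorname{var}\langle SX,X\rangle\le4\vartheta\|S\|_{HS}^2. \tag{S.12}
$$
Taking $S=I_p$ yields $Ea_1^2\le4\vartheta/p$. The rest of Condition (I) follows from isotropy.

**Step 1: tails.** By Gromov and Milman (1983), every 1-Lipschitz function $g$ satisfies
$$
\mathbb P\{|g(X)-Eg(X)|>z\}\le2e^{-z/(C\sqrt\vartheta)}.
$$
Also $(\sqrt p-E\|X\|)^2\le\operatorname{var}\|X\|\le\vartheta$. Thus $\|X\|-\sqrt p$ obeys a tail bound of the same form. If $z\le\sqrt p$ and $|\|X_1\|-\sqrt p|\le z/3$, then $\sqrt p\,|a_1|\le z$. This gives the first part of Condition (III).

Given $X_2$ with $\|X_2\|\le2\sqrt p$, the variable $Z$ is a centred 2-Lipschitz function of $X_1$. For $z\le\sqrt p$, the event $\|X_2\|>2\sqrt p$ has probability at most $2e^{-z/(C\sqrt\vartheta)}$. Hence Condition (III) holds with $\sigma_0=C\sqrt\vartheta$ in place of $\sigma$, and so for every $\sigma\ge\sigma_0$.

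**Step 2: a Stein kernel.** We use the construction of Courtade, Fathi and Pananjady (2019). For a $C^1$ vector field $g$ with bounded derivative,
$$
|E\langle X,g(X)\rangle|\le(\vartheta p)^{1/2}\big(E\|\nabla g(X)\|_{HS}^2\big)^{1/2}.
$$
The Riesz representation theorem therefore provides a matrix field $\tau$ such that
$$
E\langle X,g(X)\rangle=E\langle\tau(X),\nabla g(X)\rangle_{HS},\qquad E\|\tau(X)\|_{HS}^2\le\vartheta p.
$$
Linear choices of $g$ show that $E\tau(X)=I_p$.

Let $h$ and $\lambda$ be as in Condition (IV). Apply the identity, conditionally on $X_2$, to $g(x)=X_2\,h(\langle x,X_2\rangle/\sqrt p)$. This gives
$$
E\{Zh(Z)-h'(Z)\}=E\{S_1h'(Z)\}+E\{S_2h'(Z)\},
$$
where
$$
S_1=\frac{\langle\tau(X_1)X_2,X_2\rangle-\operatorname{tr}\tau(X_1)}p,\qquad S_2=\frac{\operatorname{tr}\tau(X_1)-p}p.
$$

**Step 3: the two error terms.** Let $\bar Z=|Z|\wedge\sqrt p$. Since $h$ is supported in $[-\sqrt p,\sqrt p]$,
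$$
|h''(Z)|\le\lambda^2e^{\lambda\bar Z},\qquad |h'(Z)-h'(0)|\le\lambda^2\bar Ze^{\lambda\bar Z}.
$$
By Step 1 and $\lambda\le1/(8\sigma_0)$, we have $Ee^{4\lambda\bar Z}\le C$ and $E\bar Z^4\le C\vartheta^2$.

The variable $S_1$ has mean zero, and (S.12) gives $ES_1^2\le4\vartheta^2/p$. Hence
$$
|E\{S_1h'(Z)\}|=\big|E[S_1\{h'(Z)-h'(0)\}]\big|\le C\vartheta^{3/2}\lambda^2/\sqrt p.
$$

The variable $S_2$ depends only on $X_1$, has mean zero, and satisfies $ES_2^2\le\vartheta$. Put $H(x)=Eh'(\langle x,X_2\rangle/\sqrt p)$. Then
$$
\nabla H(x)=p^{-1/2}E\{X_2\,h''(\langle x,X_2\rangle/\sqrt p)\}.
$$
The coordinates of $X_2$ are orthonormal in $L^2$, so Bessel's inequality gives
$$
E\|\nabla H(X_1)\|^2\le Eh''(Z)^2/p\le C\lambda^4/p.
$$
By the Poincaré inequality,
$$
|E\{S_2h'(Z)\}|=|\operatorname{cov}(S_2,H(X_1))|\le C\vartheta\lambda^2/\sqrt p.
$$
Condition (IV) therefore holds when $\sigma$ is at least a sufficiently large multiple of $\sqrt\vartheta$. Theorem 4.1 gives the stated bound. ∎
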